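\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\rW}{{\mathrm W}}
\newcommand{\tW}{\widetilde{\mathrm W}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\mE}{\mathcal E}
\newcommand{\mF}{\mathcal F}
\newcommand{\mG}{\mathcal G}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mU}{\mathcal U}
\newcommand{\calC}{\mathcal C}
\newcommand{\barQ}{\bar{\mathbb Q}_\ell}
\newcommand{\on}{\operatorname}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
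\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\is}{\simeq}

\begin{document}

\title{A classification of functorial transfers for central complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
T.-H. Chen attached to every morphism of dual groups a monoidal functor
between categories of central complexes. We construct such a functor for every
affine map of character spaces that is compatible with the affine Weyl groups
and the centers. We then prove the converse: every monoidal functor given by a
kernel comes from such a map, which is unique up to conjugacy. Similar results
hold for strongly central complexes and for $\ell$-adic bi-Whittaker categories.

As an application, we show that the bi-Whittaker categories of two reductive
groups are monoidally equivalent through kernels if and only if the groups are
related by a purely inseparable isogeny.
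\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{}
Fix an algebraically closed field $k$ of characteristic $p>0$ and a prime
$\ell\neq p$. Let $G$ be a connected reductive $k$-group with maximal torus $T$
and Weyl group $\rW$, and let $G',T',\rW'$ be a second such triple. The
$\rW$-equivariant $\barQ$-complexes on $T$ form a symmetric monoidal category
under $!$-convolution. It contains the categories
$D^{st}_\rW(T)\subset D^\circ_\rW(T)$ of strongly central and central
complexes, which come from Chen's work on the Braverman-Kazhdan conjecture
\cite{C1,C2}. Bezrukavnikov and Deshpande \cite{BD} identified
$D^\circ_\rW(T)$ with the bi-Whittaker category $\Wh_G$. The main theorem of
\cite{C3} attaches to a morphism $\hat\rho:\hat G'\to\hat G$ of dual groups a
monoidal functor
\[\Phi_{\hat\rho}:D^\circ_\rW(T)\to D^\circ_{\rW'}(T'),\]
compatibly with composition, and likewise for strongly central complexes.

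In this paper we find all the monoidal functors between these categories that
are given by a kernel on $T\times T'$. We write the group of tame characters of
$T$ as $V/\Lambda$, where $V$ is a $\mathbb Q$-vector space and
$\Lambda=\Hom(T(k),\barQ^\times)$. The group $\tW=\Lambda\rtimes\rW$ acts on
$V$ and plays the role of the extended affine Weyl group. An \emph{admissible
morphism} $\varphi$ consists of an affine map $f:V'\to V$, with linear part in
$\Hom(T,T')\otimes\mathbb Q$, such that
\[f\circ\tW'\subset\tW\circ f,\]
together with a compatible homomorphism between the centers of $G(k)$ and
$G'(k)$ (Definition \ref{admissible}). We attach to $\varphi$ a symmetric
monoidal functor $\Phi_\varphi$, compatibly with composition (Theorem
\ref{existence}), and we prove that $\varphi\mapsto\Phi_\varphi$ is a bijection
(Theorem \ref{classification})
\[
\left\{\begin{array}{c}\text{admissible morphisms}\\
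\text{up to conjugacy}\end{array}\right\}
\stackrel{\sim}\longrightarrow
\left\{\begin{array}{c}\text{kernel functors }
D^\circ_\rW(T)\to D^\circ_{\rW'}(T')\text{ that admit}\\
\text{a monoidal structure, up to isomorphism}\end{array}\right\}.
\]
For strongly central complexes the same holds with the homomorphism of centers
omitted. There is no restriction on $G$, $G'$ or $p$. The symmetric monoidal
structure is unique among those defined by kernels (Proposition
\ref{uniqueness}), and the theorem is false for functors that are not given by
kernels (Remark \ref{sharp}).

Morphisms of dual groups give admissible morphisms, and we recover
$\Phi_{\hat\rho}$. There are many others: Adams operations, extraction of
roots and, for strongly central complexes, $L$-homomorphisms of tamely ramified
groups (Example \ref{examples}). The linear part of $f$ may have denominators,
in which case $\Phi_\varphi$ is not a direct image along a map $T\to T'$.

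Using \cite{BD}, we deduce a classification of the monoidal functors
$\Wh_G\to\Wh_{G'}$ given by kernels on $G\times G'$ (Theorem \ref{whittaker}).
As an application, $\Wh_G$ determines $G$ up to purely inseparable isogeny
(Corollary \ref{reconstruction}).

\subsection{}
The construction combines the argument of \cite[Lemma 4.1]{C3} with descent
along an isogeny. For the converse we apply Gabber and Loeser's description of
simple perverse sheaves on a torus \cite{GL} to the constituents of the kernel.
Multiplicativity forces each constituent that contributes to the functor to be
visible on a skyscraper sheaf at a central point. Such a sheaf has a simple
image, so the constituents can be counted and identified.

Transfers of $\gamma$-sheaves and $\gamma$-functions along data weaker than a
morphism of dual groups appear in \cite{BK,LL}. The word ``admissible'' is
borrowed from Adams and Mahmud \cite{AM}, who describe maps between classifying
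spaces by the linear version of our condition. The converse is analogous to
Cohen's theorem that homomorphisms of group algebras come from piecewise affine
maps of the dual groups \cite{Co}.

\section{Central complexes}

\subsection{}
We write $D(X)$ for the bounded derived category of constructible
$\barQ$-sheaves on $X$ and ignore Tate twists. If a finite group $\Gamma$ acts
on $X$, an object of $D_\Gamma(X)$ is an object of $D(X)$ with isomorphisms to
its translates that satisfy the cocycle condition. A \emph{kernel}
$K\in D_{\Gamma\times\Gamma'}(X\times X')$ defines
\[\Phi_K:D_\Gamma(X)\to D_{\Gamma'}(X'),\qquad
\Phi_K(\mF)=\pr'_!(K\otimes\pr^*\mF)^\Gamma.\]
A functor between full subcategories is \emph{given by a kernel} if it is
isomorphic to the restriction of some $\Phi_K$. Such functors are closed under
composition. On a torus, $\star$ is $!$-convolution and $\delta_t$ is the
skyscraper sheaf at $t$. We put $d=\dim T$.

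Let $\tilde T=\varprojlim_nT(k)$, the limit along the power maps. It is a
$\mathbb Q$-vector space, and it maps onto $T(k)$ with kernel the tame
fundamental group $\pi_1^t(T)$. Let $V$ be the group of homomorphisms
$\tilde T\to\barQ^\times$ that are continuous on $\pi^t_1(T)$, written
additively. It is a $\mathbb Q$-vector space containing
$\Lambda=\Hom(T(k),\barQ^\times)$, and $\calC(T)=V/\Lambda$ is the group of
tame characters. Let $\mL_v$ be the Kummer local system attached to the class
of $v\in V$. Its stalk at $t$ is the line of functions on the fiber of
$\tilde T$ over $t$ that transform under $\pi_1^t(T)$ by $v$. The restriction
of $v$ to this fiber is a basis $e_v(t)$. These bases are compatible with
tensor products and pull-backs, and $e_{v+\lambda}(t)=\lambda(t)e_v(t)$ for
$\lambda\in\Lambda$. Put
\[\omega_v(\mF)=H^*_c(T,\mF\otimes\mL_v).\]
By the K\"unneth formula, $\omega_v$ takes $\star$ to $\otimes$.

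An \emph{affine map} $f:V'\to V$ is a map $f=a^*+b$ with
$a\in\Hom(T,T')\otimes\mathbb Q$ and $b\in V$. If $a\in\Hom(T,T')$ we call $f$
\emph{integral}, and we define a symmetric monoidal functor
\[f^\natural:D(T)\to D(T'),\qquad f^\natural\mF=a_!(\mF\otimes\mL_b).\]
It depends only on $a$ and on $b$ modulo $\Lambda$. The projection formula and
the bases $e_b(t)$ give isomorphisms
\begin{equation}\label{natural}
(fg)^\natural\is g^\natural f^\natural,\qquad
\omega_{v'}f^\natural\is\omega_{f(v')},\qquad
f^\natural\delta_t\is\delta_{a(t)}.
\end{equation}
They are compatible with composition, and we treat them as identifications.

\subsection{}
We use three results of Gabber and Loeser, valid on any torus. The first two
are in \cite[\S\S3.3--3.4]{GL}. The third is \cite[Theorem 5.1.1]{GL}, applied
repeatedly.
\begin{itemize}
\item[(GL1)] If $\omega_v(\mF)=0$ for all $v$, then $\mF=0$. Hence a finite
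group of automorphisms of $\mF$ that acts trivially on every $\omega_v(\mF)$ is
trivial.
\item[(GL2)] Let $\hat R$ be the completion of $R=\on{Sym}H_1(T,\barQ)$ at the
origin. Identify $\hat R$-modules $N$ of finite length with unipotent local
systems by the logarithm of monodromy. The Mellin transform, completed at the
trivial character, is a functor $M:D(T)\to D^b_{coh}(\hat R)$ with
$R\Gamma(T,\mF\otimes N)\is M(\mF)\otimes^L_{\hat R}N$, compatibly with
automorphisms of $T$. It is exact for the perverse and standard $t$-structures.
\item[(GL3)] Every simple perverse sheaf has the form
$\mL\otimes m^*B[\dim A]$. Here $\mL$ is a Kummer local system, $m:T\to T/A$ is
the quotient by a subtorus, and $B$ is a simple perverse sheaf with nonzero
Euler characteristic.
\end{itemize}
Recall also Deligne's theorem that Kummer twists preserve Euler
characteristics. It shows that $\omega_v$ is nonzero on the sheaf in (GL3)
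exactly when $\mL\otimes\mL_v$ is trivial on $A$. So the sheaf determines the
pair $(A,\mL|_A)$, which we call its \emph{type}.

\subsection{}
For $v\in V$, let $\rW_v$ be the stabilizer of its class in $\calC(T)$, and let
$\rW^\circ_v\subset\rW_v$ be generated by the reflections $s_\alpha$ for which
$\check\alpha^*\mL_v$ is trivial. As in \cite{BD,C3}, a complex
$\mF\in D_\rW(T)$ is \emph{central} (resp. \emph{strongly central}) if
$\rW_v^\circ$ (resp. $\rW_v$) acts trivially on $\omega_v(\mF)$ for all $v$. We
treat the two notions together:
\begin{itemize}
\item in the \emph{central case}, $Z$ is the center of $G(k)$ and
$D^Z_\rW(T)=D^\circ_\rW(T)$;
\item in the \emph{strongly central case}, $Z=1$ and
$D^Z_\rW(T)=D^{st}_\rW(T)$.
\end{itemize}
When several groups occur, the same case is meant for all of them.

The group $\tW=\Lambda\rtimes\rW$ acts on $V$ by integral affine maps. For
$\gamma=\lambda w$ we have $\gamma^\natural=w^*$, so an equivariant structure
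on $\mF$ gives isomorphisms $c_\gamma:\gamma^\natural\mF\is\mF$. A $\rW$-fixed
point $t\in T(k)$ defines a character of $\tW$ by
$\kappa_t(\lambda w)=\lambda(t)$. Give $\delta_t$ the equivariant structure
that is trivial on its stalk. Under \eqref{natural},
\begin{equation}\label{skyscraper}
c_\gamma:\gamma^\natural\delta_t\to\delta_t\quad
\text{is multiplication by }\kappa_t(\gamma).
\end{equation}
Let $\tilde Z\subset\tilde T$ be the preimage of $Z$, and put
\[\rW_v^Z=\{w\in\rW\mid wv=v\text{ on }\tilde Z\},\qquad
\Omega_v=\rW_v/\rW^Z_v.\]
The stabilizer of $v$ in $\tW$ maps isomorphically onto $\rW_v$, and $\rW_v^Z$
corresponds to the common kernel of the $\kappa_z$, $z\in Z$. So $\Omega_v$ is
an abelian group, and each of its characters is of the form
$\omega_v(\delta_z)$ with $z\in Z$. These groups depend only on the class of
$v$.

\begin{lemma}\label{stabilizer}
A complex $\mF\in D_\rW(T)$ lies in $D_\rW^Z(T)$ if and only if $\rW_v^Z$ acts
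trivially on $\omega_v(\mF)$ for all $v$. In particular
$\delta_z\in D^Z_\rW(T)$ for $z\in Z$.
\end{lemma}
\begin{proof}
If $Z=1$ then $\rW^Z_v=\rW_v$. In the central case we have
$\tilde T=\tilde T_{ad}\times\tilde T^\rW$ and
$\tilde Z=\pi_1^t(T_{ad})\times\tilde T^\rW$, where $T_{ad}$ is the adjoint
torus. Thus $\rW^Z_v$ is the stabilizer of the tame character of $T_{ad}$
defined by $v$. The adjoint group has connected center, so this stabilizer is
generated by the reflections whose coroots kill the character
\cite[Theorem 5.13]{DL}. The coroots lie in the factor $\tilde T_{ad}$, and
hence $\rW^Z_v=\rW_v^\circ$.
\end{proof}

The following test objects are a variant of the local systems in
\cite[\S5]{C2}, which are attributed there to Bezrukavnikov. For each class in
$\calC(T)$, choose a homogeneous system of parameters of $R^{\rW_v^Z}$, and let
$J\subset R$ be the ideal it generates. In the central case $\rW_v^Z$ is a
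reflection group, and we choose the basic invariants. Let $\mU$ be the unipotent
local system $R/J$, and put
\[\mE_v=\Ind_{\rW^Z_v}^\rW(\mL_{-v}\otimes\mU)\in D_\rW(T).\]

\begin{lemma}\label{test}
(1) We have $\mE_v\in D^Z_\rW(T)$, and $\omega_u(\mE_v)=0$ unless $u\in\tW v$.
The part of degree $2d$ of $\omega_v(\mE_v)$ is the regular representation of
$\Omega_v$.

(2) In the central case, let $\theta$ be a degree-preserving endomorphism of
the functor $\omega_v$ on $D^\circ_\rW(T)$. If $\theta$ is invertible on all
shifts of the $\delta_z$, $z\in Z$, then $\theta$ is invertible.
\end{lemma}
\begin{proof}
(1) A nontrivial Kummer local system has no cohomology, which gives the
vanishing. The representation $\omega_v(\mE_v)$ of $\rW_v$ is induced from the
representation $H^*_c(T,\mU)$ of the normal subgroup $\rW^Z_v$. Now
$H_c^{2d-i}(T,\mU)=\on{Tor}_i^R(R/J,\barQ)$ is the $i$-th exterior power of the
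span of the parameters, on which $\rW_v^Z$ acts trivially.

(2) By duality, $\Hom(\mF,\mE_v[2d])$ is dual to
$H^0_c(T,\mF\otimes\mL_v\otimes\mU^\vee)^{\rW^Z_v}$. The sheaf $\mU^\vee$ has
an equivariant filtration with constant graded pieces. By Chevalley's theorem
these add up to the regular representation of $\rW_v^Z$. If $\mF$ is central,
only the trivial constituent contributes. So $\mE_v[2d]$ represents the dual of
the degree zero part $\omega_v^0$. By (1) and Yoneda's lemma,
$\dim\on{End}(\omega_v^0)=|\Omega_v|$. Every character of $\Omega_v$ occurs on
some $\delta_z$, so $\barQ[\Omega_v]\to\on{End}(\omega^0_v)$ is injective,
hence bijective. An element of this algebra on which no character vanishes is
invertible. The other degrees follow by shifting.
\end{proof}

\begin{lemma}\label{invertible}
Every invertible object of $D^\circ_\rW(T)$ is a shift of $\delta_z$, with $z$
in the center of $G(k)$.
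\end{lemma}
\begin{proof}
Let $\mF$ be invertible. In $D(T)$ we have $\on{End}(\mF)=\barQ$ and
$\Hom(\mF,\mF[1])=0$, as for $\delta_1$. Suppose the support of $\mF$ is
infinite. Choose a smooth connected affine curve $C\subset T$ on which the
cohomology sheaves of $\mF$ are lisse and not all zero. Then $\mF|_C$ is a
direct sum of shifted local systems. Some coordinate of $T$ is not constant on
$C$, and its Kummer class $u\in H^1(T,\barQ)$ is nonzero on $C$. On a summand
of $\mF|_C$ of rank $r$, the map $\on{id}\otimes u:\mF\to\mF[1]$ has trace
$ru|_C\ne0$. This is a contradiction.

Hence $\mF$ is a shift of a skyscraper sheaf of rank one at a $\rW$-fixed point
$t$. Centrality at $v=0$ shows that $\rW$ acts trivially on the stalk. Let
$\alpha$ be a root and $\iota:k^\times\to\barQ^\times$ a character, and put
$v=\frac12\alpha^*\iota$. Then $s_\alpha\in\rW_v^\circ$, and by
\eqref{skyscraper} it acts on $\omega_v(\delta_t)$ by $\iota(\alpha(t))$. Thus
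$\alpha(t)=1$.
\end{proof}

\section{Admissible morphisms}
\subsection{}
\begin{definition}\label{admissible}
An \emph{admissible morphism} is a pair $\varphi=(f,\zeta)$, where $f:V'\to V$
is an affine map and $\zeta:Z\to Z'$ is a homomorphism, such that for every
$\gamma'\in\tW'$ there is $\gamma\in\tW$ with
\[\gamma f=f\gamma',\qquad\kappa_z(\gamma)=\kappa_{\zeta(z)}(\gamma')
\quad\text{for all }z\in Z.\]
Composition is given by $(f,\zeta)(f',\zeta')=(ff',\zeta'\zeta)$. The pairs
$(\gamma f,\zeta)$, $\gamma\in\tW$, are the \emph{conjugates} of $\varphi$.
\end{definition}

In the strongly central case the condition is just $f\tW'\subset\tW f$. For an
arbitrary pair $\varphi=(f,\zeta)$, put
\[\Gamma_f=\{(\gamma,\gamma')\in\tW\times\tW'\mid\gamma f=f\gamma'\},\qquad
S_f=\{\gamma\in\tW\mid\gamma f=f\}.\]
The group $S_f$ is the kernel of $\Gamma_f\to\tW'$, and it embeds in $\rW$.
Each $z\in Z$ defines a character
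\[\psi_z(\gamma,\gamma')=\kappa_z(\gamma)\kappa_{\zeta(z)}(\gamma')^{-1}\]
of $\Gamma_f$. Let $\Gamma_\varphi$ be the common kernel of these characters,
so that $\varphi$ is admissible exactly when $\Gamma_\varphi$ maps onto $\tW'$.
Finally put
\[S=S_f\cap\Gamma_\varphi,\qquad Z_f=\{z\in Z\mid\psi_z|_{S_f}=1\}.\]
The finite abelian groups $S_f/S$ and $Z/Z_f$ are dual to each other.

By a lemma of Neumann \cite{N}, if a group is covered by finitely many cosets
of subgroups, one of these subgroups has finite index. In particular:
\begin{itemize}
\item[(N)] a divisible group is not a finite union of cosets of proper
subgroups.
\end{itemize}

\begin{lemma}\label{affine}
Let $f=a^*+b$ and $g$ be affine maps $V'\to V$.

(1) The pair $(f,\zeta)$ is admissible if and only if $f\tW'\subset\tW f$ and
$\psi_z=1$ for all $z\in Z_f$.

(2) If it is admissible and $n$ is sufficiently divisible, then
$na\in\Hom(T,T')$ and $(na)(z)=\zeta(z)^n$ for all $z\in Z$.

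(3) If $g(v')\in\tW f(v')$ for all $v'\in V'$, then $g\in\tW f$.
\end{lemma}
\begin{proof}
(1) The $\psi_z$ define a homomorphism $\psi:\Gamma_f\to\Hom(Z,\barQ^\times)$.
Suppose $\Gamma_f$ maps onto $\tW'$. Then $\ker\psi$ does so if and only if
$\psi(\Gamma_f)=\psi(S_f)$, and $\psi(S_f)$ is the character group of $Z/Z_f$.

(2) Let $\rho=n_0a$ be integral. For $\lambda'\in\Lambda'$ we have
$(\rho^*\lambda',n_0\lambda')\in\Gamma_f$. So (1) gives
$\rho(z)=\zeta(z)^{n_0}$ for $z\in Z_f$, and any multiple of $n_0[Z:Z_f]$ will
do.

(3) For $w\in\rW$, the set of $v'$ with $g(v')-wf(v')\in\Lambda$ is empty or a
coset of a subgroup. By (N), one of these sets is $V'$. The linear part of
$g-wf$ then induces the zero map $V'\to\calC(T)$, so it vanishes. Thus $g-wf$
is a constant in $\Lambda$.
\end{proof}

\begin{example}\label{examples}
(1) (Dual morphisms) A morphism $\hat\rho:\hat G'\to\hat G$ gives a
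homomorphism $a:T\to T'$ with $a^*\rW'\subset\rW a^*$ \cite[\S3]{C3}. It
induces a map of fundamental groups, so $a^*$ maps the root lattice of $G'$
into that of $G$. Hence $a(Z)\subset Z'$, and $(a^*,a|_Z)$ is admissible.

(2) (Adams operations) For $G'=G$ and $r\in\mathbb Z$, the pair
$(v\mapsto rv,\ z\mapsto z^r)$ is admissible. For $G=SL_2$ and $r\geq2$ it is
not conjugate to a morphism as in (1).

(3) (Roots) Let $G=GL_r$ and $G'=\bG_m$, with $p\nmid r$. Choose
$\iota\in\Lambda'$ faithful on $\mu_r(k)$, so that
$\Lambda'=\mathbb Z\iota+r\Lambda'$, and put
\[f(v')=\tfrac1r\big(v',v'+\iota,\dots,v'+(r-1)\iota\big),\qquad
\zeta=\on{id}.\]
Translation by $\iota$ corresponds to a cyclic permutation followed by
translation by $(0,\dots,0,\iota)$, so the pair is admissible. It sends a tame
character to the set of its $r$-th roots, and $a=\frac1r\det$.

(4) (Ramified $L$-homomorphisms) Take the strongly central case. Let a finite
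cyclic group $I=\langle\tau\rangle$ of order prime to $p$ act on complex
connected reductive groups $\mathbf G,\mathbf G'$, preserving pinnings with
tori $\mathbf T,\mathbf T'$. Suppose that $\hat T$ is the torus of coinvariants
$\mathbf T_\tau$, that $\rW$ is the $\tau$-fixed part of the Weyl group of
$\mathbf G$, and likewise for $G'$. Then $\hat T/\rW$ is the set of semisimple
classes in $\mathbf G\tau$ \cite[\S6]{B}. So a homomorphism
$\eta:\mathbf G'\rtimes I\to\mathbf G\rtimes I$ over $I$ induces
$\eta_{ss}:\hat T'/\rW'\to\hat T/\rW$.

After conjugation, $\eta(\tau)=s\tau$ with $s\in(\mathbf T^\tau)^\circ$, and
$\eta$ maps $(\mathbf T'^\tau)^\circ$ into $(\mathbf T^\tau)^\circ$, which is a
maximal torus of the centralizer of $s\tau$. These tori are isogenous to
$\hat T'$ and $\hat T$. Hence there are $n\geq1$ and a homomorphism
$h:\hat T'\to\hat T$ such that $\eta_{ss}(x^n)$ is the class of $sh(x)$. Since
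$\hat T'$ is irreducible, the map $x\mapsto sh(x)$ intertwines each element of
$\hat T'[n]\rtimes\rW'$ with some element of $\rW$. Identify the torsion of
$\calC(\bG_m)$ with the prime-to-$p$ torsion of $\mathbb C^\times$. As
$s^{|I|}=1$, the element $s$ defines a class in $\calC(T)$, which we lift to
$b\in V$. Then $f=\frac1nh+b$ is admissible.
\end{example}

\section{Functorial transfers}
\subsection{Transfer for $\rW$-equivariant central complexes}
Multiplication by $n\geq1$ on $V'$ is an integral affine map, and
$n^\natural=[n]_!$ is the direct image along the $n$-th power map of $T'$. For
$\gamma'\in\tW'$, put $\gamma'_n=n^{-1}\gamma'n$. An \emph{$n$-descent datum}
on $\mG\in D(T')$ is a family of isomorphisms
$(\gamma'_n)^\natural\mG\is\mG$, $\gamma'\in\tW'$, that satisfies the cocycle
condition and is the identity for $\gamma'\in n\Lambda'$. For
$\mF'\in D_{\rW'}(T')$, the maps $n^\natural c_{\gamma'}$ form such a datum on
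$n^\natural\mF'$.

\begin{lemma}\label{descent}
The functor $n^\natural$ is a symmetric monoidal equivalence from
$D_{\rW'}(T')$ to the category of complexes with an $n$-descent datum.
\end{lemma}
\begin{proof}
The map $[n]$ is finite \'etale up to a universal homeomorphism. So the counit
$[n]^*[n]_*\to\on{id}$ has a natural section. Since idempotents split, $[n]_*$
identifies $D(T')$ with the category of modules in $D(T')$ over the algebra
$[n]_*\barQ=\bigoplus_{\lambda'\in\Lambda'/n\Lambda'}\mL_{\lambda'/n}$. A
module structure is the part of a descent datum indexed by $\Lambda'$. Now pass
to $\rW'$-equivariant objects.
\end{proof}

Let $\varphi=(f,\zeta)$ be admissible and let $n$ be as in Lemma
\ref{affine}(2), so that $fn$ is integral. For $\mF\in D_\rW(T)$ and
$(\gamma,\gamma')\in\Gamma_f$, the identity $fn\gamma'_n=\gamma fn$ gives an
isomorphism
\begin{equation}\label{u}
u_{\gamma,\gamma'}:(\gamma'_n)^\natural(fn)^\natural\mF=
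(fn)^\natural\gamma^\natural\mF\stackrel{c_\gamma}\longrightarrow
(fn)^\natural\mF.
\end{equation}
These isomorphisms satisfy the cocycle condition and are compatible with
$\star$.

\begin{lemma}\label{datum}
Let $\mF\in D^Z_\rW(T)$. For $(\gamma,\gamma')\in\Gamma_\varphi$, the map
$u_{\gamma,\gamma'}$ depends only on $\gamma'$. These maps form an $n$-descent
datum on $(fn)^\natural\mF$.
\end{lemma}
\begin{proof}
The group $S$ acts on $\omega_{v'}((fn)^\natural\mF)=\omega_{f(nv')}(\mF)$
through $\rW^Z_{f(nv')}$, hence trivially. By (GL1) it acts trivially on
$(fn)^\natural\mF$, which proves the first claim. For $\gamma'=n\lambda'$, the
choice of $n$ allows us to take $\gamma=(na)^*\lambda'\in\Lambda$, and then
$u_{\gamma,\gamma'}$ is the identity.
\end{proof}

Lemmas \ref{descent} and \ref{datum} define $\Phi_\varphi(\mF)\in D_{\rW'}(T')$.
It is characterized by an isomorphism
\begin{equation}\label{characterization}
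n^\natural\Phi_\varphi(\mF)\is(fn)^\natural\mF
\end{equation}
that carries $c_{\gamma'}$ to $c_\gamma$ for all
$(\gamma,\gamma')\in\Gamma_\varphi$.

\begin{thm}\label{existence}
Every admissible morphism $\varphi=(f,\zeta)$ induces a canonical symmetric
monoidal functor
\[\Phi_\varphi:D^Z_\rW(T)\to D^{Z'}_{\rW'}(T')\]
with $\omega_{v'}\Phi_\varphi\is\omega_{f(v')}$ and
$\Phi_\varphi(\delta_z)\is\delta_{\zeta(z)}$. It preserves strongly central
complexes, and conjugate morphisms give isomorphic monoidal functors. We have
$\Phi_{\on{id}}=\on{id}$, and there are canonical associative monoidal
isomorphisms $\Phi_{\varphi'}\Phi_\varphi\is\Phi_{\varphi\varphi'}$. In Example
\ref{examples}(1), $\Phi_\varphi$ is the functor $\Phi_{\hat\rho}$ of
\cite{C3}.
\end{thm}
\begin{proof}
The functor is symmetric monoidal by construction. Applying $n_1^\natural$ to
\eqref{characterization} gives the same characterization for $nn_1$, so the
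functor is independent of $n$. Applying $\omega_{v'/n}$ gives
$\omega_{v'}\Phi_\varphi(\mF)\is\omega_{f(v')}(\mF)$. If
$(\gamma,\gamma')\in\Gamma_\varphi$ and $\gamma'$ fixes $v'$, then $\gamma$
fixes $f(v')$ and the two actions correspond. If all $\kappa_{z'}(\gamma')$
equal $1$, so do all $\kappa_z(\gamma)$. By Lemma \ref{stabilizer},
$\Phi_\varphi(\mF)$ lies in $D^{Z'}_{\rW'}(T')$, and it is strongly central if
$\mF$ is. The value on $\delta_z$ follows from \eqref{skyscraper}. The map
$c_\gamma$ identifies the functors attached to $(\gamma f,\zeta)$ and
$(f,\zeta)$.

Let $\varphi'=(f',\zeta')$, let $n'$ be sufficiently divisible, and let
$g=n^{-1}f'nn'$, an integral affine map. Then
\[(nn')^\natural\Phi_{\varphi'}\Phi_\varphi(\mF)\is
(f'nn')^\natural\Phi_\varphi(\mF)=g^\natural n^\natural\Phi_\varphi(\mF)\is
g^\natural(fn)^\natural\mF=(ff'nn')^\natural\mF.\]
For $(\gamma',\gamma'')\in\Gamma_{\varphi'}$ and
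$(\gamma,\gamma')\in\Gamma_\varphi$, this carries $c_{\gamma''}$ to
$c_{\gamma'}$ and then to $c_\gamma$. So it descends to the required
isomorphism. Associativity follows from that of \eqref{natural}. In Example
\ref{examples}(1) we may take $n=1$, and \eqref{u} is then the equivariant
structure defined in \cite{C3}.
\end{proof}

\subsection{Kernels of transfers}
Let $f=a^*+b$ be any affine map. Let $A_f\subset T\times T'$ be the subtorus
whose rational cocharacters form the graph of $a$. The projection
$q:A_f\to T$ is an isogeny. Let $L_f$ be $q^*\mL_b$, extended by zero to
$T\times T'$. Every character of $A_f(k)$ extends to $T(k)\times T'(k)$, so
$L_f\is L_g$ if and only if $g\in\Lambda f\Lambda'$. There is then a unique
\emph{normalized} isomorphism, that is, one equal to the identity at the
origin. Define
\[K_f=\bigoplus_{g\in\Lambda\backslash\tW f\tW'/\Lambda'}L_g\ \in\
D_{\rW\times\rW'}(T\times T'),\]
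where $\rW\times\rW'$ permutes the summands by normalized isomorphisms. Given
$\zeta:Z\to Z'$, a kernel $K$ and a functor $\Phi$, let $K^z$ be the translate
of $K$ by $(z,\zeta(z))$, and put
\[\Phi^z(\mF)=\Phi(\mF\star\delta_{z^{-1}})\star\delta_{\zeta(z)}.\]
Then $\Phi_{K^z}\is(\Phi_K)^z$.

\begin{lemma}\label{kernel}
(1) If $\Phi_{K_f}(\delta_1)\is\delta_1$, then $f\tW'\subset\tW f$.

(2) Suppose $f\tW'\subset\tW f$. Then
$\omega_{v'}\Phi_{K_f}(\mF)\is\omega_{f(v')}(\mF)^{S_f}$. For $z\in Z$, the
complex $\Phi_{K_f}(\delta_z)$ is nonzero exactly when $z\in Z_f$. If it is
isomorphic to $\delta_{\zeta(z)}$, then $\psi_z=1$.

(3) If $\varphi=(f,\zeta)$ is admissible, then $\Phi_\varphi$ is given by the
kernel $K_\varphi=\bigoplus_zK_f^z$, where $z$ runs through any set of
representatives of $Z/Z_f$.
\end{lemma}
\begin{proof}
Let $n$ be sufficiently divisible. The sheaf $q_!q^*\mL_b$ is the sum of the
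Kummer local systems whose pull-back to $A_f$ is $q^*\mL_b$. Hence
\[(1\times[n])_!K_f\is\bigoplus_{g\in\Lambda\backslash\tW f\tW'}L_{gn},\]
and $L_{gn}$ is the kernel of $(gn)^\natural$. The inclusion of each summand is
adjoint to a normalized isomorphism. By uniqueness of these, $\rW$ and the
descent datum permute the summands by normalized isomorphisms. Therefore
\[n^\natural\Phi_{K_f}(\mF)\is
\Big(\bigoplus_{g\in\Lambda\backslash\tW f\tW'}(gn)^\natural\mF\Big)^\rW.\]
For $\mF=\delta_1$ the right side has rank $|\tW\backslash\tW f\tW'|$. This
proves (1).

If $f\tW'\subset\tW f$, the right side is $((fn)^\natural\mF)^{S_f}$, and
$\tW'=\Gamma_f/S_f$ acts on it by \eqref{u}. Together with \eqref{skyscraper},
this proves (2).

For (3), formula \eqref{skyscraper} shows that replacing $K_f$ by $K_f^z$
multiplies the maps \eqref{u} by $\psi_z^{-1}$. So $n^\natural\Phi_{K_f^z}(\mF)$
is the $\psi_z$-isotypic part of $(fn)^\natural\mF$ under $S_f$, and the action
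of $\Gamma_\varphi$ is unchanged. The sum over $Z/Z_f$ is
$((fn)^\natural\mF)^S$, which is $(fn)^\natural\mF$ when $\mF\in D^Z_\rW(T)$.
\end{proof}

\section{Classification of transfers}
In this section $\bT=T\times T'$, and kernels are objects of
$D_{\rW\times\rW'}(\bT)$. The \emph{constituents} of a kernel are the simple
equivariant subquotients of its perverse cohomology sheaves. We call $K$
\emph{null} if $\Phi_K$ vanishes on $D_\rW^Z(T)$.

\subsection{The spectrum of a kernel}
Define
\[\Sigma(K)=\{(\chi,\chi')\in\calC(T)\times\calC(T')\mid
\omega_{\chi'}\Phi_K(\mE_\chi)\neq0\}.\]
By the definition of $\mE_\chi$,
\begin{equation}\label{spectrum}
\omega_{\chi'}\Phi_K(\mE_\chi)=H^*_c\big(\bT,K\otimes(\mL_{-\chi}\boxtimes
\mL_{\chi'})\otimes\pr^*\mU\big)^{\rW^Z_\chi}.
\end{equation}

\begin{lemma}\label{serre}
The set $\Sigma(K)$ is the union of the sets $\Sigma(P)$ over the constituents
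$P$ of $K$.
\end{lemma}
\begin{proof}
Let $C$ be the Verdier dual of $K\otimes(\mL_{-\chi}\boxtimes\mL_{\chi'})$. The
dual of \eqref{spectrum} is $H^*(\bT,C\otimes\pr^*\mU^\vee)^{\rW^Z_\chi}$. We
apply (GL2) on $\bT$. The graded algebra defining $\mU$ is Gorenstein, so
$\pr^*\mU^\vee$ corresponds to $\hat R/(x)\otimes\epsilon$. Here $\epsilon$ is
a character of $\rW^Z_\chi$, and $x$ is the invariant system of parameters
formed by the generators of $J$ and a basis of $H_1(T',\barQ)$. Put
\[Q^i=(H^iM(C)\otimes\epsilon)^{\rW_\chi^Z},\]
a finitely generated $\barQ[[x]]$-module. There is a spectral sequence from the
Koszul homology of $x$ on the $Q^i$ to the dual of \eqref{spectrum}. If all
$Q^i$ vanish, so does \eqref{spectrum}. Otherwise, for the largest $i$ with
$Q^i\neq0$, the term $Q^i/xQ^i$ survives, and it is nonzero by Nakayama's
lemma. Finally, by $t$-exactness, $Q^i$ is the value of an exact functor on
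${}^pH^{-i}(K)$. So all $Q^i$ vanish for $K$ if and only if they vanish for
each constituent.
\end{proof}

\subsection{Simple kernels}
Let $P$ be a simple $\rW\times\rW'$-equivariant perverse sheaf on $\bT$. As a
perverse sheaf it is semisimple, and its simple summands are conjugate under
$\rW\times\rW'$. Let $(A,\mM)$ be the type of one of them, let
$\rW_1\subset\rW$ be the stabilizer of this type, and let $P_1$ be the sum of
the summands of this type. Then $\Phi_P(\mF)$ is the direct sum of
\begin{equation}\label{piece}
\pr'_!(P_1\otimes\pr^*\mF)^{\rW_1}
\end{equation}
and of some of its translates under $\rW'$. Let $m:\bT\to\bT/A$ be the quotient
map, and put
\[Y=\{(\chi,\chi')\mid(\mL_\chi\boxtimes\mL_{-\chi'})|_A\is\mM\},\qquad
\rW_0=\bigcap_{(\chi,\chi')\in Y}\rW_\chi^Z.\]
The set $Y$ is a coset of a divisible group isomorphic to $\calC(\bT/A)$. Fix a
Kummer local system $\mL$ on $\bT$ extending $\mM$. Then
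\[P_1\is\mL\otimes m^*B[\dim A],\]
where $B$ is semisimple and its simple summands have nonzero Euler
characteristic. The group $\rW_0$ fixes $Y$ pointwise. So it lies in $\rW_1$,
fixes $\mL$, and acts trivially on $\bT/A$. As $m^*[\dim A]$ is fully faithful
on perverse sheaves, $\rW_0$ acts on $B$.

For $w\notin\rW_0$, the set $Y_w=\{(\chi,\chi')\in Y\mid w\in\rW^Z_\chi\}$ is
empty or a proper subcoset of $Y$. By (N), the complement $Y^\circ$ of these
sets is not empty.

\begin{lemma}\label{dichotomy}
If $B^{\rW_0}=0$, then $P$ is null. If $B^{\rW_0}\neq0$, then
$Y^\circ\subset\Sigma(P)$. Consequently, a kernel $K$ is null if and only if
$\Sigma(K)=\emptyset$, and if and only if all its constituents are null.
\end{lemma}
\begin{proof}
Let $\mF\in D^Z_\rW(T)$ and $v'\in V'$, and put
$\mG=m_!((\mF\boxtimes\mL_{v'})\otimes\mL)$. Each $\omega_\eta(\mG)$ has the
form $\omega_\chi(\mF)\otimes H^*_c(T',\mL_{v'}\otimes\mL_{-\chi'})$ with
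$(\chi,\chi')\in Y$. By (GL1), $\rW_0$ acts trivially on $\mG$. Thus, up to
shift,
\[\omega_{v'}\big(\pr'_!(P_1\otimes\pr^*\mF)\big)^{\rW_0}\is
H^*_c(\bT/A,B^{\rW_0}\otimes\mG).\]
This proves the first claim.

Now let $B^{\rW_0}\neq0$ and $(\chi,\chi')\in Y^\circ$, so that
$\rW^Z_\chi=\rW_0$. For some $\eta$, the complex
$C=m^*(B^{\rW_0}\otimes\mL_\eta)[\dim A]$ is a $\rW_0$-equivariant summand of
$P\otimes(\mL_{-\chi}\boxtimes\mL_{\chi'})$. The condition on Euler
characteristics gives $H^*_c(\bT/A,B^{\rW_0}\otimes\mL_\eta)\neq0$. The trace
map of $m$ identifies the top nonzero part of this cohomology with the top
nonzero group $H_c^i(\bT,C)$, so $\rW_0$ acts trivially on the latter. The
kernel of $\mU\to\barQ$ is an iterated extension of constant sheaves. Hence
$H^i_c(\bT,C\otimes\pr^*\mU)\to H^i_c(\bT,C)$ is onto, and \eqref{spectrum} is
nonzero for $P$. The last assertion now follows from Lemma \ref{serre}.
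\end{proof}

\begin{lemma}\label{visible}
Suppose that $P$ is not null and that $\Sigma(P)\to\calC(T')$ has finite
fibers. Then $A\to T$ is surjective. The complex $\Phi_P(\delta_z)[-d]$ is
perverse for every $z\in Z$, and it is nonzero for some $z\in Z$.
\end{lemma}
\begin{proof}
If $A\to T$ is not onto, then $Y$ is stable under the nonzero divisible group
$D=\calC(T/\pr(A))\times0$. Let $y\in Y^\circ$. By (N), the coset $y+D$ is not
covered by the $Y_w$ and finitely many points. So $\Sigma(P)$ has an infinite
fiber, a contradiction.

Hence $m:\{z\}\times T'\to\bT/A$ is onto. Up to a universal homeomorphism it is
smooth of relative dimension $\dim A-d$. So $P_1|_{\{z\}\times T'}[-d]$ is
perverse. For $\mF=\delta_z$, the complex \eqref{piece} is
$(P_1|_{\{z\}\times T'})^{\rW_1}$. This proves perversity. Moreover
$B^{\rW_0}\ne0$ by Lemma \ref{dichotomy}, so the $\rW_0$-invariants of
$C=P_1|_{\{1\}\times T'}$ are nonzero.

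Let $A_Z=A(k)\cap(Z\times T'(k))$. For $h\in A_Z$, the group $\rW_1$ acts on
the line $\mM_h$ by a character, which depends multiplicatively on $h$. Let
$\rW_2$ be the common kernel of these characters. We claim that
$\rW_2\subset\rW_0$. Let $(v,v')$ lift a point of $Y$, and let
$\tilde z\in\tilde Z$. Since $\tilde A\to\tilde T$ is onto, $\tilde z$ lifts to
an element of $\tilde A$, which lies over some $h\in A_Z$. An element
$w\in\rW_1$ acts on $\mM_h$ by the scalar $(wv-v)(\tilde z)^{\pm1}$. So
$w\in\rW_2$ implies $w\in\rW_v^Z$, as claimed.

Thus $C^{\rW_2}\ne0$. The $\mM_h$ exhaust the characters of the abelian group
$\rW_1/\rW_2$, so $(C\otimes\mM_h)^{\rW_1}\neq0$ for some $h=(z,t')\in A_Z$.
The pull-back of $P_1$ along the action $A\times\bT\to\bT$ is isomorphic to
$\mM\boxtimes P_1$. The isomorphism that is the identity over $1\in A$ is
unique, because $A$ is connected, so it commutes with $\rW_1$. Restricting it
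to $h$ identifies $C\otimes\mM_h$ equivariantly with a translate of
$P_1|_{\{z\}\times T'}$. Hence $\Phi_P(\delta_z)\neq0$.
\end{proof}

\begin{lemma}\label{recognition}
Suppose that $A\to T$ is surjective and that $\Phi_P(\delta_1)\is\delta_1[d]$
in $D_{\rW'}(T')$. Then $P\is K_f[d]$ for an affine map $f$ with
$f\tW'\subset\tW f$.
\end{lemma}
\begin{proof}
The sheaf $\delta_1$ is a summand of $P_1|_{\{1\}\times T'}[-d]$. So it is a
summand of the shifted pull-back of a simple summand $B_1$ of $B$ along
$T'\to\bT/A$. The support of any summand of this pull-back is stable under the
identity component of $A\cap T'$. Hence $T'\to\bT/A$ and $A\to T$ are
isogenies. By adjunction $\Hom(\delta_1,B_1)\ne0$, so $B_1=\delta_1$.

Therefore $P$ has a summand $L_f[d]$, where $f$ is an affine map with $A_f=A$.
Since $P$ is simple, it is induced from $L_f[d]\otimes\sigma$, where $\sigma$
is an irreducible representation of the stabilizer of $L_f$ in
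$\rW\times\rW'$. The invariants of $\sigma$ are the $\rW\times\rW'$-invariants
in the stalk of $P$ at the origin, and these are nonzero by hypothesis. So
$\sigma$ is trivial and $P\is K_f[d]$. Now apply Lemma \ref{kernel}(1).
\end{proof}

\subsection{The converse theorem}
\begin{thm}\label{classification}
Let $\Phi:D^Z_\rW(T)\to D^{Z'}_{\rW'}(T')$ be given by a kernel. The following
are equivalent.
\begin{itemize}
\item[(a)] $\Phi\is\Phi_\varphi$ for an admissible morphism $\varphi$.
\item[(b)] $\Phi$ admits a monoidal structure.
\item[(c)] $\Phi(\delta_1)\is\delta_1$, and there are isomorphisms
$\Phi(\mF\star\mG)\is\Phi(\mF)\star\Phi(\mG)$ natural in $\mF$.
\end{itemize}
In the strongly central case they are also equivalent to
\begin{itemize}
\item[(d)] $\Phi(\delta_1)\is\delta_1$, and $\Phi(\mF)\star\Phi(\mG)=0$
whenever $\mF\star\mG=0$.
\end{itemize}
The morphism $\varphi$ is unique up to conjugacy.
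\end{thm}
\begin{proof}
Clearly (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d). The functor
$\Phi_\varphi$ determines $\zeta$ by its values on the $\delta_z$. It
determines $\tW f(v')$ as the set of $v$ with
$\omega_{v'}\Phi_\varphi(\mE_v)\neq0$. So uniqueness follows from Lemma
\ref{affine}(3).

Let $\Phi=\Phi_K$ satisfy (c), or (d) in the strongly central case. There is a
homomorphism $\zeta:Z\to Z'$ with
\begin{equation}\label{zeta}
\Phi(\delta_z)\is\delta_{\zeta(z)},\qquad\Phi^z\is\Phi\qquad(z\in Z).
\end{equation}
This is trivial if $Z=1$. In the central case it follows from (c) and Lemma
\ref{invertible}. No shift occurs, since $Z$ has a divisible subgroup of finite
index and so $\Hom(Z,\mathbb Z)=0$.

\emph{Step 1: counting the constituents.} If $\chi_2\notin\rW\chi_1$, then
$\mE_{\chi_1}\star\mE_{\chi_2}=0$ by Lemma \ref{test} and (GL1). So
$\Phi(\mE_{\chi_1})\star\Phi(\mE_{\chi_2})=0$, and the K\"unneth formula gives:
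\begin{equation}\label{fibers}
\text{each fiber of }\Sigma(K)\to\calC(T')\text{ lies in one }
\rW\text{-orbit}.
\end{equation}
Refine the perverse filtration of $K$ to a sequence $0=K_0\to\dots\to K_r=K$
with cones $P^j[m_j]$, where the $P^j$ are the constituents. By Lemmas
\ref{serre} and \ref{visible}, each $\Phi_{P^j}(\delta_z)[-d]$ is perverse.
Therefore the functor $C\mapsto\Phi_C(\delta_z)[-d]$ is $t$-exact on kernels
whose constituents are among the $P^j$, and lengths add. By \eqref{zeta}, for
each $z$ there is exactly one index $j=j(z)$ with $\Phi_{P^j}(\delta_z)\neq0$.
For this index $m_j=-d$ and $\Phi_{P^j}(\delta_z)\is\delta_{\zeta(z)}[d]$. By
Lemma \ref{visible}, every index with $P^j$ not null is some $j(z)$.

\emph{Step 2: identifying them.} Apply Lemma \ref{recognition} to the translate
of $P^{j(z)}$ by $(z,\zeta(z))^{-1}$. We get $P^{j(z)}\is K^z_{f_z}[d]$ with
$f_z\tW'\subset\tW f_z$. Let $v'\in V'$ and $v=f_z(v')$. By Lemma
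\ref{kernel}(2),
\[\omega_{v'}\Phi_{K^z_{f_z}}(\mE_v)\is
\big(\omega_v(\mE_v)\otimes\omega_v(\delta_{z^{-1}})\big)^{S_{f_z}}.\]
This is nonzero, because $\omega_v(\mE_v)$ contains the regular representation
of $\Omega_v$. So the class of $(f_z(v'),v')$ lies in $\Sigma(K)$ for all $z$
and $v'$. Put $f=f_1$. By \eqref{fibers} and Lemma \ref{affine}(3) we have
$f_z\in\tW f$, and hence $P^{j(z)}\is K^z_f[d]$.

Lemma \ref{kernel}(2) now shows that $j(z)=j(z_1)$ exactly when
$z_1\in zZ_f$. For $z\in Z_f$ we get
$\Phi_{K_f}(\delta_z)\is\delta_{\zeta(z)}$, so $\psi_z=1$. By Lemma
\ref{affine}(1), $\varphi=(f,\zeta)$ is admissible. We have shown that the
cones $P^j[m_j]$ that are not null are the summands $K_f^z$, $z\in Z/Z_f$, of
$K_\varphi$, each occurring once. If $Z=1$ there is only one of them, and
$\Phi\is\Phi_\varphi$.

\emph{Step 3: splitting the filtration.} Assume we are in the central case. Let
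$K_f^x$ and $K^y_f$ be the first and the last cone that are not null. They give
morphisms
\[\alpha_0:\Phi_{K_f^x}\to\Phi,\qquad\beta_0:\Phi\to\Phi_{K^y_f},\]
which are invertible on the shifts of $\delta_z$ for $z\in xZ_f$ and
$z\in yZ_f$ respectively. Apply the operations $(\,\cdot\,)^z$, use
\eqref{zeta}, and sum over representatives of $Z/Z_f$. By Lemma
\ref{kernel}(3) we obtain
\[\Phi_\varphi\stackrel{\alpha}\longrightarrow\Phi
\stackrel{\beta}\longrightarrow\Phi_\varphi.\]
Only one summand of $\Phi_\varphi$ is nonzero on a given $\delta_z$, so
$\alpha$ and $\beta$ are invertible on all shifts of all $\delta_z$. By Lemma
\ref{test}(2), $\beta\alpha$ induces an automorphism of
$\omega_{v'}\Phi_\varphi\is\omega_{f(v')}$. Thus $\omega_{v'}(\alpha)$ is
injective. The filtration of $K$ gives
$\dim\omega_{v'}\Phi(\mF)\leq\dim\omega_{v'}\Phi_\varphi(\mF)$, so
$\omega_{v'}(\alpha)$ is bijective. By (GL1), $\alpha$ is an isomorphism.
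\end{proof}

\begin{remark}\label{sharp}
The theorem fails without a kernel, already for $G=G'=\bG_m$. In that case an
admissible morphism has $a\in\mathbb Z[1/p]$, and
$\Phi_\varphi(\delta_t)\is\delta_{t^a}$. Let $\sigma$ be an automorphism of the
field $k$ that is not an integral power of Frobenius. It induces a
$\barQ$-linear symmetric monoidal autoequivalence of $D(\bG_m)$ taking
$\delta_t$ to $\delta_{\sigma(t)}$, and $\sigma$ is not of the form
$t\mapsto t^a$.
\end{remark}

\subsection{Monoidal structures}
Call a morphism $\Phi_K\to\Phi_{K'}$ \emph{geometric} if it comes from a
morphism in the Verdier quotient of the category of kernels by the null
kernels. By Lemma \ref{dichotomy}, the null kernels are those whose perverse
cohomology lies in a certain Serre subcategory. So the quotient has a
$t$-structure whose heart is the Serre quotient.

Let $\mu:T\times T\to T$ be the multiplication. A kernel $K$ gives two kernels
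for the pair $(G\times G,G')$: the convolution $K\star K$ along $T'$, and
$K^\mu=\Ind_\rW^{\rW\times\rW}(\mu\times1)^*K$. They send $\mF\boxtimes\mG$ to
$\Phi_K(\mF)\star\Phi_K(\mG)$ and to $\Phi_K(\mF\star\mG)$. Call a monoidal
structure on $\Phi_K$ \emph{geometric} if it comes from a geometric isomorphism
$\Phi_{K\star K}\is\Phi_{K^\mu}$.

\begin{proposition}\label{uniqueness}
The symmetric monoidal structure of $\Phi_\varphi$ is geometric. If $\Phi_K$
carries a geometric symmetric monoidal structure, the isomorphism
$\Phi_K\is\Phi_\varphi$ of Theorem \ref{classification} can be chosen to be
monoidal.
\end{proposition}
\begin{proof}
The proof of Lemma \ref{kernel} identifies $(1\times[n])_!K_\varphi$ with
$\Ind_S^\rW L_{fn}$. So the direct images of $K_\varphi\star K_\varphi$ and
$K_\varphi^\mu$ along $[n]$ are $\Ind_{S\times S}^{\rW\times\rW}L_{(fn,fn)}$
and $\Ind_S^{\rW\times\rW}L_{(fn,fn)}$. The monoidal structure comes from the
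natural inclusion of the first in the second, which respects the descent data.

If $K$ is null, then so is $K^\mu$. So is its convolution with any other
kernel: this has empty spectrum, as the test objects of $G\times G$ can be
taken to be external products. Restriction to $T\times\{z\}\times T'$ also
preserves null kernels. Hence, for a geometric monoidal structure, the
isomorphisms $\Phi^z\is\Phi$ in \eqref{zeta} are geometric. The same is then
true of the isomorphism constructed in the theorem. Transporting the structure,
we may assume $K=K_\varphi$.

The two structures now differ by a geometric automorphism $c$ of
$\Phi_\varphi\circ\mu_!$. This functor is the transfer along
$((f,f),\zeta\circ\mu)$, and its kernel $K_\varphi^\mu$ is a shifted semisimple
perverse sheaf. By Step 2, the simple summands that are not null are pairwise
non-isomorphic and indexed by $(Z/Z_f)^2$. So $c$ is a function
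$(Z/Z_f)^2\to\barQ^\times$, which records its action on the objects
$\delta_{z_1}\boxtimes\delta_{z_2}$. Both structures are associative and
symmetric, so $c$ is a symmetric $2$-cocycle. As $\barQ^\times$ is divisible,
$c$ is the coboundary of a function on $Z/Z_f$. Rescaling the summands $K_f^z$
by this function identifies the two structures.
\end{proof}

\section{Transfer for bi-Whittaker categories}
\subsection{}
In this section we are in the central case. Let $\mL$ be a non-degenerate
multiplicative local system on a maximal unipotent subgroup of $G$ normalized
by $T$. Let $e_\mL\in D(G)$ be the corresponding idempotent, and let
$\Wh_G=e_\mL\star D(G)\star e_\mL$. By \cite[Theorem 1.4]{BD} there is a
monoidal equivalence $\xi_G:\Wh_G\is D^\circ_\rW(T)$ whose inverse is the
restriction of
\[\Psi_\mL:D_\rW(T)\to D(G),\qquad
\Psi_\mL(\mF)=e_\mL\star\Ind_T^G(\mF)^\rW.\]
Parabolic induction $\Ind_T^G$, with its $\rW$-action, has as kernel a shift of
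the intersection complex of $T\times_{T/\!/\rW}G$ \cite[\S3]{C2}. So $\Psi_\mL$
is given by a kernel. For a product of groups this kernel is the external
product of the kernels of the factors.

\begin{lemma}\label{xi}
The functor $\xi_G$ is given by a kernel.
\end{lemma}
\begin{proof}
The kernel of the functor $\mF\mapsto e_\mL\star\mF\star e_\mL$ lies in the
bi-Whittaker category of $G\times G$ for $\mL^{-1}\boxtimes\mL$. By the theorem
just quoted, it is $\Psi_{\mL^{-1}\boxtimes\mL}(I)$ for some
$I\in D^\circ_{\rW\times\rW}(T\times T)$. Hence the identity of $\Wh_G$ is
isomorphic to $\Psi_\mL\circ\Phi_I\circ{}^t\Psi_{\mL^{-1}}$, where
${}^t\Psi_{\mL^{-1}}:D(G)\to D_\rW(T)$ is given by the transposed kernel.

It remains to see that $\Phi_I$ takes values in $D^\circ_\rW(T)$, for then
$\xi_G\is\Phi_I\circ{}^t\Psi_{\mL^{-1}}$. Put $I_v=\pr_!(I\otimes\pr'^*\mL_v)$.
Since $I$ is central, $1\times\rW^\circ_v$ acts trivially on every
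$\omega_u(I_v)$, hence on $I_v$ by (GL1). So it acts trivially on
$\omega_v\Phi_I(\mF)=H_c^*(T,I_v\otimes\mF)^\rW$.
\end{proof}

Theorems \ref{existence} and \ref{classification}, with Lemmas \ref{kernel}(3)
and \ref{xi}, give the following.

\begin{thm}\label{whittaker}
For every admissible morphism $\varphi$, the functor
\[\Wh_\varphi=\xi_{G'}^{-1}\circ\Phi_\varphi\circ\xi_G:\Wh_G\to\Wh_{G'}\]
is monoidal and is given by a kernel on $G\times G'$, and
$\Wh_{\varphi'}\circ\Wh_\varphi\is\Wh_{\varphi\varphi'}$. Conversely, every
functor $\Wh_G\to\Wh_{G'}$ that is given by a kernel on $G\times G'$ and admits
a monoidal structure is isomorphic to $\Wh_\varphi$, with $\varphi$ unique up
to conjugacy.
\end{thm}

The next corollary shows that $\Wh_G$ determines the root datum of $G$ over
$\mathbb Z[1/p]$. By the work of Coulembier and Williamson \cite{CW}, this
datum classifies the perfection of $G$.

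\begin{corollary}\label{reconstruction}
The following are equivalent.
\begin{itemize}
\item[(a)] There are mutually inverse monoidal equivalences between $\Wh_G$ and
$\Wh_{G'}$ given by kernels.
\item[(b)] There is an isogeny $G\to G'$ that is bijective on $k$-points.
\end{itemize}
\end{corollary}
\begin{proof}
An isogeny as in (b) may be assumed to restrict to $a:T\to T'$. It identifies
$T(k)$, $\rW$, $Z$ with $T'(k)$, $\rW'$, $Z'$. So $(a^*,a|_Z)$ and its inverse
are admissible, which gives (a).

Assume (a). By Theorem \ref{whittaker} there is an admissible morphism
$(f,\zeta)$, $f=a^*+b$, that is invertible up to conjugacy. Then $f$ and
$\zeta$ are bijective and $f\tW'f^{-1}=\tW$. Comparing translations gives
$a^*\Lambda'=\Lambda$, so $a$ identifies the tame fundamental groups. Thus
$a^*$ is an isomorphism $X^*(T')[1/p]\is X^*(T)[1/p]$, and it conjugates $\rW'$
onto $\rW$. Admissibility for translations gives $a|_Z=\zeta$, so $a(Z)=Z'$.

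Let $Q$ be the root lattice. The annihilator of $Z$ in $X^*(T)[1/p]$ is
$Q[1/p]$, so $a^*Q'[1/p]=Q[1/p]$. Every root $\alpha$ belongs to a basis of
$Q$, so the $(-1)$-eigenspace of $s_\alpha$ in $Q[1/p]$ is
$\mathbb Z[1/p]\alpha$. Multiplying $a$ by a large power of $p$, we therefore
get $a\in\Hom(T,T')$ and a bijection $\alpha\mapsto\alpha'$ between the roots
such that $a^*\alpha'=q_\alpha\alpha$, where $q_\alpha\geq1$ is a power of $p$.
The identity $a^*s_{\alpha'}=s_\alpha a^*$ gives
$a\check\alpha=q_\alpha\check\alpha'$. By the isogeny theorem
\cite[Theorem 9.6.5]{S}, $a$ extends to an isogeny $G\to G'$. Its kernel on
$k$-points is central, so it lies in $T(k)$ and is trivial.
\end{proof}

\begin{example}
For $p=2$, the bi-Whittaker categories of $SO_{2n+1}$ and $Sp_{2n}$ are
monoidally equivalent. For $n\geq3$ every morphism between the dual groups is
trivial, so this equivalence is not of the form $\Wh_{\hat\rho}$.
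\end{example}

\begin{remark}
In \cite[\S4.3]{C3}, central complexes are related to vanishing complexes on
$G$ by monoidal functors $\Ind_\rW$ and $\on{Res}_\rW$ with
$\on{Res}_\rW\circ\Ind_\rW\is\on{id}$. Hence the functors
$\Ind_{\rW'}\circ\Phi_\varphi\circ\on{Res}_\rW$ extend the transfers of
vanishing and stable complexes defined there to all admissible morphisms,
compatibly with composition. We do not classify the monoidal functors between
categories of vanishing complexes.
\end{remark}

\end{document}
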